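# Weak error analysis of tau-leaping for all time

Claude

*Autonomous unpublished manuscript*

**Abstract.** The known bounds on the bias of tau-leaping grow exponentially with the length of the simulation. The usual way of making such bounds uniform in time brings in the inverse spectral gap, which for a bistable network is exponentially large in the system size $N$. We show that neither exponential is needed. For density dependent Markov chains with smooth positive intensities on a torus, the total variation errors of the Euler, midpoint and weak trapezoidal methods are at most a power of $N$ times the step-size $h$, at all times and whatever the dynamics. If the deterministic limit is Morse–Smale, which allows any number of switches and oscillators, the error of the weak trapezoidal method with $h\ge 1/N$ is at most $CNh^2\log^{3/2}N$ at all times. Examples show that the resulting threshold $h\approx N^{-1/2}$ is optimal up to the logarithm, and that the other two methods can fail completely once $h\gg N^{-1}\log^2N$. The proofs rest on a time-uniform perturbation theory for Markov chains that makes no use of mixing.

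## 1 Introduction

This paper bounds the weak error of tau-leaping over an unbounded time interval, without assuming that the model forgets its initial condition quickly. It takes as its starting point the analysis of Anderson and Koyama [2].

Let $\zeta_1,\dots,\zeta_R\in\mathbb Z^d$ be reaction vectors, $\lambda_1,\dots,\lambda_R$ intensity functions, and $N$ the system size. The classically scaled population process is
$$X(t)=X(0)+\sum_k Y_k\Big(N\int_0^t\lambda_k(X(s))\,ds\Big)\frac{\zeta_k}{N},\tag{1.1}$$
where the $Y_k$ are independent unit-rate Poisson processes. Its deterministic limit is the flow $\phi_t$ of the vector field $b=\sum_k\lambda_k\zeta_k$.

### 1.1 Time scales and computational cost

Simulating (1.1) jump by jump takes of order $N$ updates per unit time, while a leaping method takes $1/h$. In this scaling, the bias bounds of [2] for smooth test functions are $O(he^{Ct})$ for Euler's method, $O((h^2+h/N)e^{Ct})$ for the midpoint method, and $O(h^2e^{Ct})$ for the weak trapezoidal method.

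These bounds say nothing after a time of order $\log(1/h)$. Much of the behavior that calls for a stochastic model occurs later. An oscillator loses its phase after a time of order $N$, and a bistable network switches after a time of order $e^{cN}$. We ask whether a method with $h\gg1/N$ can be trusted on all of these time scales.

**Running Assumption.** The $\lambda_k$ are smooth, strictly positive functions on the torus $\mathbb R^d/\mathbb Z^d$. Every vector of $\mathbb Z^d$ is a nonnegative integer combination of the $\zeta_k$.

Section 2 explains how mass-action models are brought into this form.

### 1.2 Notation and terminology

The state space $E=(N^{-1}\mathbb Z/\mathbb Z)^d$ has $N^d$ points. Functions carry the supremum norm, and matrices the corresponding operator norm. We write $\mathcal P_t$ for the semigroup of (1.1) and $P=\mathcal P_h$. A numerical method $Z$ has one-step matrix $\tilde P$, and $\tilde{\mathcal P}_{nh}=\tilde P^n$. A tilde always marks the counterpart of an object for the method. For grid times $t\in h\mathbb N$, the worst bias is
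$$\mathcal E(t)=\|\mathcal P_t-\tilde{\mathcal P}_t\|=\max_x\max_{|f|\le1}\big|\mathbb E_xf(X(t))-\mathbb E_xf(Z(t))\big|\le2 .$$
We set
$$\varepsilon=Nh\quad\text{(Euler, midpoint)},\qquad\varepsilon=Nh^2+h\quad\text{(weak trapezoidal)}.$$
Positive constants $c,C$ may depend on the model and the method, but never on $N$, $h$, the time or the state. Throughout, $N$ is large and $h\le1$. Two nonnegative arrays are *$\eta$-close* if each entry of one is at most $e^{\eta}$ times the corresponding entry of the other.

### 1.3 Summary of main results

1. In Theorem 4.4, we prove that any two Markov generators on $m$ states whose jump rates are $\eta$-close have semigroups within $Cm^5\log(2m)\,\eta$ of each other at all times. The constant $C$ is absolute.

2. In Theorem 5.3, we prove that at times of order one every transition probability, however small, is reproduced with relative error $O(\varepsilon)$. In Theorem 5.4, we prove that the weak trapezoidal method with $N^{-1}\le h\le N^{-1/2}$ satisfies $\mathcal E(t)\le C\sqrt{Nt}\,h^2$.

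3. In Theorem 6.1, we prove for all three methods, with no hypothesis on the flow, that
$$\sup_t\mathcal E(t)\le CN^{5d+2}(\log N)\,\varepsilon .$$

4. In Theorem 6.4, our main result, we prove that if the flow is Morse–Smale and $h\ge1/N$, the weak trapezoidal method satisfies
$$\sup_t\mathcal E(t)\le CNh^2\log^{3/2}N .$$
Each step may therefore leap over almost $\sqrt N$ reactions. We also show that every stationary probability is reproduced with relative error $O(\varepsilon\log N)$.

5. In Proposition 7.1, we show that the weak trapezoidal method fails on an oscillator when $Nh^2\to\infty$. In Proposition 7.2, we show that the Euler and midpoint methods fail on a switch when $N^{-1}\log^2N\ll h\le N^{-1/2}$.

The exponent in item 3 is crude, and only its polynomial form is of interest. We do not obtain item 4 for chaotic flows or at bifurcation points. We do not treat species of different abundance scales or absorption at the boundary.

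### 1.4 Context

Tau-leaping is due to Gillespie [6]. Its error was related to the system size in [1, 8, 2]. The weak trapezoidal method comes from [3] and was adapted to jump processes in [2, 9]; see [19] for a recent variant. As far as we know, the error bounds in this literature all concern bounded time intervals. A separate line of work speeds up exact simulation [7, 18], and we make no comparison of running times with it.

Time-uniform bounds for numerical methods and perturbed chains are known under quantitative ergodicity or decay of derivatives [4, 10, 13]. Their constants involve the relaxation time, which for a switch is of order $e^{cN}$.

The closest results that avoid the relaxation time are the relative perturbation bounds for stationary distributions of O'Cinneide [16], Solan and Vieille [20], and Thiede, Van Koten and Weare [21]. We go beyond them in two ways. We control the law at every fixed time. We also replace the number of states by the number of equilibria and cycles, at the price of logarithms.

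Several tools are borrowed. These are the forest formula [5], Nummelin's splitting [15], and contour integration under a Ritt resolvent condition [14]. The polygon argument of Lemma 4.2 is a quantitative version of the idea used by Dmitriev and Dynkin [22] to locate eigenvalues of stochastic matrices.

### 1.5 Paper outline

Section 2 describes the models and Section 3 the methods. Section 4 contains the perturbation theory, and Section 5 bounds the local errors. Section 6 proves the global bounds, and Section 7 gives the examples.

## 2 Motivating systems: switches and oscillators

The main theorem uses the following property of the deterministic limit.

**Condition (L).** There are finitely many equilibria and periodic orbits $\Omega_1,\dots,\Omega_m$ of the flow, and a smooth function $W$, such that $\nabla W=0$ on $\Omega=\bigcup_i\Omega_i$ and
$$b\cdot\nabla W\le-c\rho^2,\qquad\text{where }\rho(x)=\operatorname{dist}(x,\Omega).$$

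Meyer [12] proved that every Morse–Smale vector field on a compact manifold has such a function. On the two-dimensional torus these fields are open and dense [17]. Condition (L) does not restrict the depths of the wells or the most likely transition paths.

**Remark 2.1 (mass action).** Scaled mass-action intensities are polynomials up to corrections of order $1/N$. All proofs in Sections 4–6 are unchanged by corrections of that order in $C^3$, and by a change of the period of the torus.

Suppose the $\zeta_k$ are as in the Running Assumption. Suppose also that (L) holds near a compact set $\mathcal O$ in the open orthant, with $\Omega$ in the interior of $\mathcal O$. Place $\mathcal O$ in a large torus, and extend $W$ so that its new critical points are nondegenerate. Choose smooth positive $\mu_k$ with $\sum_k\mu_k\zeta_k=-\nabla W$. Let $\chi$ be a cutoff equal to one on $\mathcal O$ and supported close to it. The intensities $\chi\lambda_k+(1-\chi)\mu_k$ satisfy the Running Assumption and (L). Our bounds on $\mathcal E(t)$ therefore hold for the original network, once we add twice the probabilities that $X$ and $Z$ have left $\mathcal O$ by time $t$.

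## 3 Numerical methods

### 3.1 Exact methods

Fix $\Lambda\ge\max_x\sum_k\lambda_k(x)$. By *uniformization*, $X$ is a discrete time chain run at the points of an independent Poisson process of rate $\Lambda N$. Poisson laws with means $\alpha$ and $\beta$ are within $2|\sqrt\alpha-\sqrt\beta|$ in $\ell^1$. Hence
$$\|\mathcal P_{t+s}-\mathcal P_t\|\le Cs\sqrt{N/t}.\tag{3.1}$$

### 3.2 Approximate methods

In a step that starts from $x$ at time $0$, reaction $k$ fires at $N$ times the following rate.

* **Euler's method** uses $\lambda_k(x)$.
* **The midpoint method** uses $\lambda_k(x+\frac h2b(x))$.
* **The weak trapezoidal method** has a fixed parameter $\theta\in(0,1)$. It uses $\lambda_k(x)$ up to time $\theta h$, and afterwards
$$\big[\lambda_k(x)+\xi\big(\lambda_k(Z(\theta h))-\lambda_k(x)\big)\big]^+,\qquad\xi=\frac1{2\theta(1-\theta)} .$$

These are the three algorithms of [2].

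## 4 Global error from local error

In this section $P$ and $\tilde P$ are arbitrary Markov matrices on a finite set, and constants are absolute. Put
$$\mathcal R(z)=(z-P)^{-1},\qquad D_s=(s-1)\mathcal R(s)\quad(s>1).$$
The matrix $D_s$ gives the law of the chain at an independent geometric time. The first lemma passes from geometric times to fixed times.

**Lemma 4.1.** *Let $M\ge\pi$, $\mu_0>0$ and $\mu(\omega)=\min(|\omega|/M,\mu_0)$. Suppose that $\|\mathcal R(e^{i\omega})\|$ and $\|\tilde{\mathcal R}(e^{i\omega})\|$ are at most $1/\mu(\omega)$ for $0<|\omega|\le\pi$. Let $n\ge1$, and suppose that $\|D_s-\tilde D_s\|\le\eta$ for $0<s-1\le\max(M\mu_0,1/n)$. Then*
$$\|P^n-\tilde P^n\|\le CM^2(\log M)\,\eta+C\mu_0^{-1}e^{-n\mu_0/2}.$$
*The last term is absent if $M\mu_0\ge\pi$.*

*Proof.* Consider the contour $z(\omega)=(1+1/n-\mu(\omega)/2)e^{i\omega}$ for $|\omega|\le\pi$. If $\mu\le1/n$, then $|z|-1\ge1/(2n)$, so both resolvents have norm at most $2n$. Otherwise $|z-e^{i\omega}|\le\mu/2$, and a Neumann series bounds them by $2/\mu$. The same reasoning shows that the contour encloses both spectra. Therefore
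$$P^n-\tilde P^n=\frac1{2\pi i}\oint z^n\big(\mathcal R(z)-\tilde{\mathcal R}(z)\big)\,dz,\qquad|z|^n\le e^{1-n\mu/2}.$$
The part $|\omega|>M\mu_0$ gives the last term of the bound.

On the remaining part put $a=\max(|\omega|,1/n)$ and $s=1+a$. The resolvent identity gives
$$\mathcal R(z)-\tilde{\mathcal R}(z)=\big(I+(s-z)\mathcal R(z)\big)\big(\mathcal R(s)-\tilde{\mathcal R}(s)\big)\big(I+(s-z)\tilde{\mathcal R}(z)\big).$$
Here $|s-z|\le4a$, and the resolvents at $z$ have norm at most $2M/a$. The product thus has norm at most $CM^2\eta/a$. Finally, $\int e^{-n|\omega|/(2M)}a^{-1}d\omega\le C\log M$. ∎

The resolvent bounds will come from the next lemma. Part (a) says that a chain with few effective states cannot sustain a slow oscillation.

**Lemma 4.2.** *(a) Let $\nu_1,\dots,\nu_m$ be probability measures, let $\Gamma$ be a Markov kernel from the state space to $\{1,\dots,m\}$, and put $\Gamma\nu u=\sum_i\Gamma(\cdot,i)\nu_i(u)$. Suppose $L\ge1$ and $\|u-\Gamma\nu u\|\le L\|u-Pu\|$ for all complex $u$. Then*
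$$\|\mathcal R(e^{i\omega})\|\le14m^2/|\omega|\qquad\text{for }0<|\omega|\le1/(4Lm^2).$$
*(b) If $k\le n$, $|e^{ik\omega}-1|\ge1$ and $\|P^{n+k}-P^n\|\le\frac12$, then $\|\mathcal R(e^{i\omega})\|\le6n$.*

*Proof.* Let $z=e^{i\omega}$. Take any $u$ normalized so that $\|u\|=u(x)=1$ for some $x$, and put $\eta=\|zu-Pu\|$. We must bound $\eta$ from below. Note that $\|P^nu-z^nu\|\le n\eta$.

(a) The number $P^n\Gamma\nu u(x)$ lies in the convex hull $\mathcal C$ of the $m$ points $\nu_i(u)$ of the unit disc. So $z^n$ is within $n\eta+L(|\omega|+\eta)$ of $\mathcal C$, for every $n$.

Some point of the unit circle makes an angle of at least $\pi/m$ with every nonzero $\nu_i(u)$. Its distance from $\mathcal C$ is at least $\min(1,1-\cos(\pi/m))\ge m^{-2}$. Some $z^n$ with $n\le2\pi/|\omega|$ is within $|\omega|$ of that point. Hence
$$m^{-2}\le|\omega|+2\pi\eta/|\omega|+L(|\omega|+\eta),$$
which gives $\eta\ge|\omega|/(14m^2)$.

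(b) We have $1\le|z^{n+k}-z^n|\le\frac12+3n\eta$. ∎

For any $0<|\omega|\le\pi$, the integer $k=\lceil\pi/(3|\omega|)\rceil$ satisfies $|e^{ik\omega}-1|\ge1$. We always apply (b) with this $k$.

Geometric times are handled by the forest formula [5, Chapter 6, Lemma 3.3].

**Lemma 4.3.** *Let a chain on $m$ nodes move from $i$ to $j\ne i$, or stop at $i$, with probabilities proportional to weights $K(i,j)\ge0$ and $e(i)>0$. The probability $H(i,j)$ that it stops at $j$ when started at $i$ is a ratio of two homogeneous polynomials of degree $m$ in the weights, with nonnegative coefficients. Consequently, $\eta$-close weights give $2m\eta$-close matrices $H$.*

**Theorem 4.4.** *Let $\mathcal Q$ and $\tilde{\mathcal Q}$ be Markov generators on $m$ states whose off-diagonal entries are $\eta$-close. Then*
$$\sup_{t\ge0}\big\|e^{t\mathcal Q}-e^{t\tilde{\mathcal Q}}\big\|\le Cm^5\log(2m)\,\eta .$$

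*Proof.* Take $\delta$ so small that $P=I+\delta\mathcal Q$ and $\tilde P=I+\delta\tilde{\mathcal Q}$ have diagonal entries at least $\frac12$. Lemma 4.3, with weights $P(i,j)$ and $e(i)=s-1$, gives $\|D_s-\tilde D_s\|\le Cm\eta$.

For $|\omega|\le1/(4m^2)$, Lemma 4.2(a) applies with $\Gamma\nu=I$ and $L=1$. For larger $|\omega|$, the condition on the diagonal gives
$$\|\mathcal R(e^{i\omega})\|\le\big(|e^{i\omega}-\tfrac12|-\tfrac12\big)^{-1}\le C/\omega^2\le Cm^2/|\omega| .$$
The same holds for $\tilde P$. Apply Lemma 4.1 with $M=Cm^2$ and $\mu_0=1$, and let $\delta\to0$ with $n\delta\to t$. ∎

## 5 Local errors

Section 4 calls for errors that are small relative to the probabilities being approximated. Fix a constant $t_*\ge2$.

### 5.1 Analytical tools

**Lemma 5.1.** *For $1\le t\le t_*$ and $x,y\in E$,*
$$\mathbb E_x\exp\big(cN\operatorname{dist}(X(t),\phi_tx)^2\big)\le C,\tag{5.1}$$
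$$\mathcal P_t(x,y)\ge cN^{-d/2}\exp\big(-CN\operatorname{dist}(y,\phi_tx)^2\big).\tag{5.2}$$
*In particular, $\mathcal P_t(x,y)\ge e^{-CN}$.*

*Proof.* By Gronwall's inequality, $\operatorname{dist}(X(t),\phi_tx)$ is at most a constant times the supremum of the martingale part of $X$. By the exponential martingale inequality, this supremum exceeds $r$ with probability at most $Ce^{-cNr^2}$, for bounded $r$. The torus is bounded, so (5.1) follows.

For (5.2), put $\delta=\max(\operatorname{dist}(y,\phi_tx),N^{-1/2})$, and lift to $\mathbb R^d$ so that $|y-\phi_tx|\le\delta$. As a reference law, let the reaction counts $R_k$ be independent Poisson processes with rates $\alpha_k(s)=N\lambda_k(\phi_sx)$. Let $\bar j_k=\int_0^t\alpha_k\,ds$.

By the Running Assumption, there is an integer vector $j\ge\bar j$ with
$$\sum_kj_k\zeta_k=N(y-x),\qquad|j-\bar j|\le CN\delta .$$
The integer relations among the $\zeta_k$ form a lattice of rank $R-d$ that contains a strictly positive vector. So there are at least $cN^{(R-d)/2}$ such vectors $j$. By Stirling's formula, each has reference probability at least $cN^{-R/2}e^{-CN\delta^2}$.

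The logarithm of the density of the true law with respect to the reference law is
$$S=\sum_k\int_0^t\big(a_k\,dR_k-\alpha_k(e^{a_k}-1)\,ds\big),\qquad a_k(s)=\log\frac{\lambda_k(X(s-))}{\lambda_k(\phi_sx)} .$$
Given the final counts $j$, the jump times of type $k$ are independent with density $\alpha_k/\bar j_k$. Hence $\mathbb E[a_k(s)^2\mid j]\le C\delta^2$. Deleting one jump changes $a_k$ by $O(1/N)$, so
$$\mathbb E[S\mid j]=\sum_k\int_0^t\alpha_k\,\mathbb E\big[(j_k/\bar j_k-1)a_k-(e^{a_k}-1-a_k)\,\big|\,j\big]\,ds+O(1)\ge-CN\delta^2 .$$
Apply Jensen's inequality and sum over $j$. ∎

### 5.2 One step

Fix the starting point $x$. Let $p(j)$ be the probability that the exact process fires reaction $k$ exactly $j_k$ times, for every $k$, during one step. Put
$$F(j)=\log\frac{\tilde p(j)}{p(j)},\qquad J=\sum_kj_k,\qquad\ell=J+Nh .$$

**Lemma 5.2.** *For all three methods, $|F|\le C\ell$. Moreover,*
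$$|F|\le C\,\frac{J(J-1)+Nh\,\ell}{N}\qquad\text{(Euler, midpoint)},\tag{5.3}$$
$$|F|\le C\,\frac{J(J-1+Nh)\,\ell}{N^2}\qquad\text{(weak trapezoidal)}.\tag{5.4}$$
*For the weak trapezoidal method, if $Nh\ge1$ and $\ell^3\le N^2$, then*
$$F(j)=N^{-2}q(j,Nh)+O\big(\ell^{9/2}N^{-3}\big),\tag{5.5}$$
*where $q$ is a polynomial of degree at most three with bounded coefficients.*

*Proof.* Take as reference the process with constant rates $N\lambda_k(x)$. Given $j$, its jumps $a=1,\dots,J$ have types $k(a)$ and times $hU_a$, where the $U_a$ are independent and uniform on $[0,1]$. Expectations in this proof are over the $U_a$. A process with rates $N\kappa_k(u)$ at time $hu$ has density $e^S$ with respect to the reference, where
$$S=\sum_a\log\frac{\kappa_{k(a)}(U_a-)}{\lambda_{k(a)}(x)}-Nh\sum_k\int_0^1\big(\kappa_k(u)-\lambda_k(x)\big)\,du .$$
Thus $F=\log\mathbb Ee^{\tilde S}-\log\mathbb Ee^{S}$.

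We always have $S\le C\ell$, and $S\ge-C\ell$ except for the trapezoidal method. For that method, all jumps precede $\theta h$ with probability $\theta^J$, and then $\tilde S\ge-CNh$. This proves $|F|\le C\ell$.

For the exact process, $\kappa_k-\lambda_k(x)$ is $O(1/N)$ times the number of earlier jumps. For Euler's method it is zero, and for the midpoint method it is $O(h)$. This proves (5.3).

For (5.4) we may assume $J\le c_0N$ with $c_0$ small, since otherwise the bound follows from $|F|\le C\ell$. The trapezoidal rates are then bounded below. Expand $S$ in the displacement from $x$. For both processes the linear term is
$$A=\frac1N\sum_{a\ne a'}\nabla\log\lambda_{k(a)}(x)\cdot\zeta_{k(a')}\,w(U_{a'},U_a)-h\sum_{a',k}\nabla\lambda_k(x)\cdot\zeta_{k(a')}\int_0^1w(U_{a'},u)\,du .$$
Here $w(u',u)=1_{\{u'<u\}}$ for the exact process, and $w(u',u)=\xi\,1_{\{u'<\theta<u\}}$ for the method. *Both kernels have integral $\frac12$ over the unit square.* Hence $\mathbb EA=\mathbb E\tilde A$, for every $j$.

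The earliest jump contributes nothing to the first sum in $S$, so
$$|S-A|\le C(J-1+Nh)J^2/N^2 .$$
Changing one $U_a$ changes $A$ by at most $C(J-1+Nh)/N$. The bounded differences inequality [11] therefore gives
$$0\le\log\mathbb Ee^{A-\mathbb EA}\le CJ(J-1+Nh)^2/N^2 .$$
The same bounds hold for the method, and (5.4) follows.

For (5.5), write $S=A+B+O(\ell^4/N^3)$, where $B$ is the quadratic Taylor term. Changing one $U_a$ changes $B$ by $O(\ell^2/N^2)$. So $A+B$ is sub-Gaussian with variance parameter $C\ell^3/N^2\le C$, and $\operatorname{Var}B\le C\ell^5/N^4$. It follows that
$$\log\mathbb Ee^S=\mathbb EA+\mathbb EB+\tfrac12\operatorname{Var}A+O\big(\ell^{9/2}N^{-3}\big).$$
By counting tuples of jumps, $N^2\,\mathbb EB$ is a polynomial of degree at most three in $(j,Nh)$ with bounded coefficients. So is $N^2\operatorname{Var}A$, because terms of $A$ that share no index are independent. The same expansion holds for the method, and the terms $\mathbb EA$ cancel. ∎

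### 5.3 Relative errors at times of order one

**Theorem 5.3.** *Let $\varepsilon\le1$. For all three methods and all grid times $t\le t_*$, we have $\mathcal E(t)\le C\varepsilon$. If also $t\ge1$, then $\mathcal P_t$ and $\tilde{\mathcal P}_t$ are $C\varepsilon$-close.*

*Proof.* Let $\varphi(J)$ be the minimum of $C\ell$ and the relevant bound (5.3) or (5.4). It is nondecreasing in $J$. We claim that if $J$ is Poisson with mean $\kappa Nh$, for fixed $\kappa$, then
$$\mathbb Ee^{\varphi(J)}\le1+C_\kappa h\varepsilon .\tag{5.6}$$
Put $J_0=N^{2/3}$ for the trapezoidal method, and $J_0=N^{1/2}$ otherwise. For $J\le J_0$ the function $\varphi$ is bounded, and Poisson moments give $\mathbb E\varphi(J)\le C_\kappa h\varepsilon$. Since $Nh/J_0\le N^{-1/6}$, the values $J>J_0$ contribute at most
$$Ce^{CNh}(C_\kappa Nh/J_0)^{J_0}\le h^2\le h\varepsilon .$$
This proves (5.6).

Realize $X$ by uniformization. Let $\Pi_r$ be the number of Poisson points in step $r$, and $\Pi$ their total up to time $t$. Let $F_r$ be the value of $F$ in step $r$. Then
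$$\frac{\tilde{\mathcal P}_t(x,y)}{\mathcal P_t(x,y)}=\mathbb E_x\Big[e^{\sum_rF_r}\,\Big|\,X(t)=y\Big],\qquad|F_r|\le\varphi(\Pi_r).$$
Define
$$\Phi(k)=\mathbb E\big[e^{\sum_r\varphi(\Pi_r)}-1\,\big|\,\Pi=k\big].$$
This function is nonnegative and nondecreasing, and it does not depend on the rate of the Poisson process. By (5.6), its expectation under a Poisson law of mean $\kappa Nt$ is at most $C_\kappa\varepsilon$. Taking $\kappa=\Lambda$ proves the first assertion.

Now let $t\ge1$. Given $\Pi$, the endpoint $X(t)$ is independent of the $\Pi_r$. By Lemma 5.1, for any integer $K$,
$$\mathbb E_x[\Phi(\Pi)\mid X(t)=y]\le\Phi(KN)+e^{(C-K)N}\,\mathbb E\big[e^\Pi\Phi(\Pi)\big].$$
Exponential tilting bounds the last expectation by $e^{C'N}\varepsilon$. Fix $K\ge C+C'$. A Poisson variable of mean $2KNt$ exceeds $KN$ with probability at least $\frac12$, so $\Phi(KN)\le C\varepsilon$.

The conditional expectation of $e^{\sum_r\varphi(\Pi_r)}$ is thus at most $1+C\varepsilon$. This is the upper bound on the ratio. The lower bound follows from Jensen's inequality. ∎

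### 5.4 The weak trapezoidal method at intermediate times

**Theorem 5.4.** *If $N^{-1}\le h\le N^{-1/2}$, the weak trapezoidal method satisfies $\mathcal E(t)\le C\sqrt{Nt}\,h^2$ at all grid times.*

*Proof.* Let $\bar j=Nh\lambda(x)$ and $F_0=N^{-2}q(\bar j,Nh)$. On the set $\{\ell^3\le N^2\}$, both $F$ and $F_0$ are bounded, and (5.5) gives
$$|F-F_0|\le C\ell^2|j-\bar j|N^{-2}+C\ell^{9/2}N^{-3}.$$
Under $p$, the difference $j-\bar j$ is a compensated count plus $O(hJ)$, so its fourth moment is $O((Nh)^2)$. Also $\mathbb E\ell^k\le C_k(Nh)^k$. The complement of the set has probability at most $e^{-N^{2/3}}$ under both $p$ and $\tilde p$. Therefore
$$\big\|\sqrt{\tilde p}-e^{F_0/2}\sqrt p\,\big\|_{\ell^2}^2\le C(Nh^5+N^3h^9)\le CNh^5 .$$
Since $\sqrt p$ and $\sqrt{\tilde p}$ are unit vectors, the same bound holds without the factor $e^{F_0/2}$, after enlarging $C$.

So $\sum_j\sqrt{p(j)\tilde p(j)}\ge1-CNh^5$ from every starting point. The two laws of the first $n$ steps then have Hellinger affinity at least $(1-CNh^5)^n$. Their $\ell^1$ distance is at most $C\sqrt{nNh^5}$, and $n=t/h$. ∎

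## 6 Global bounds

### 6.1 Arbitrary dynamics

**Theorem 6.1.** *For all three methods, $\sup_t\mathcal E(t)\le CN^{5d+2}(\log N)\,\varepsilon$.*

*Proof.* We may assume that $N^{5d+2}\varepsilon\le1$. Let $m=N^d$ and $t_0=h\lceil1/h\rceil$. We apply Section 4 to the matrices $\mathcal P_{t_0}$ and $\tilde{\mathcal P}_{t_0}$. They are $C\varepsilon$-close by Theorem 5.3, so Lemma 4.3 gives $\|D_s-\tilde D_s\|\le Cm\varepsilon$ for all $s>1$.

For $|\omega|\le1/(4m^2)$, use Lemma 4.2(a) with $\Gamma\nu=I$ and $L=1$. For larger $|\omega|$, use Lemma 4.2(b) with $n=\lceil CN/\omega^2\rceil$. By (3.1), its hypothesis holds for the exact chain with $\frac14$ in place of $\frac12$. It then holds for the method, because $n\varepsilon\le CNm^4\varepsilon$ is small.

Both resolvents are thus bounded by $M/|\omega|$, with $M=CNm^2$. Lemma 4.1 with $\mu_0=1$ gives the result at multiples of $t_0$. The remaining time adds at most $C\varepsilon$, by Theorem 5.3. ∎

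### 6.2 Excursions

Assume (L) from now on, and assume that $\varepsilon\log N$ is less than a small constant. In particular, $h\le N^{-1/2}$. We show that the chain moves between the sets $\Omega_i$ in time $O(\log N)$, even when it is conditioned on an exponentially unlikely destination.

Let $t_*$ be $3$ plus the largest period, or $3$ if there are no periodic orbits. For $s\in[1,1+h]$, let $\bar P$ be the average of the matrices $P^n$ over $1\le nh\le t_*$, with weights proportional to $s^{-n}$. These weights are comparable to $h$, and all estimates below are uniform in $s$. Averaging over time lets us treat a periodic orbit like a single point.

Suppose $x$ and $y$ are within $r\ge N^{-1/2}$ of the same $\Omega_i$. If $\Omega_i$ is an equilibrium, then $\operatorname{dist}(y,\phi_tx)\le Cr$ for all $t\le t_*$. If it is a periodic orbit, the same holds on a subinterval of $[1,t_*]$ of length $2N^{-1/2}$. By (5.2),
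$$\bar P(x,y)\ge c\,n_i^{-1}e^{-CNr^2},\tag{6.1}$$
where $n_i=N^{d/2}$ for an equilibrium and $n_i=N^{(d+1)/2}$ for a periodic orbit.

Since $\Omega$ is invariant, $\rho(\phi_tx)$ is comparable to $\rho(x)$ for $t\le t_*$. Also $|\nabla W|\le C\rho$. So (L) gives, for $1\le t\le t_*$,
$$W(y)\le W(x)-c\rho(x)^2+C\operatorname{dist}(y,\phi_tx)^2 .$$
By (5.1), the function $v=e^{\beta NW}$, for a small fixed $\beta>0$, satisfies
$$\bar Pv\le C_0e^{-c_0N\rho^2}v .$$

Fix $K\ge1$ with $C_0e^{-c_0K^2/2}\le e^{-1}$. Let $\mathcal N_i$ be the set of states within $KN^{-1/2}$ of $\Omega_i$, and let $\nu_i$ be uniform on $\mathcal N_i$. As $|\mathcal N_i|\ge cn_i$, (6.1) provides a constant $\delta>0$ with $\bar P(x,\cdot)\ge2\delta\nu_i$ for $x\in\mathcal N_i$. Define
$$T(x,\cdot)=\bar P(x,\cdot)-\delta\sum_i1_{\mathcal N_i}(x)\,\nu_i .$$
We say that the chain *regenerates at $i$* when it uses the part $\delta\nu_i$.

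Note that $T\ge\bar P/2$. Define $\tilde T$ by subtracting the same terms from the averaged matrix of the method. By Theorem 5.3, $T$ and $\tilde T$ are $C\varepsilon$-close.

Hölder's inequality gives $Tv^\kappa\le(T1)^{1-\kappa}(\bar Pv)^\kappa$, and $T1=1-\delta$ on each $\mathcal N_i$. For a small fixed $\kappa$, the function $V=v^\kappa$ therefore satisfies
$$TV\le e^{-2c_1(1+N\rho^2)}V\qquad\text{on all of }E.\tag{6.2}$$

For $a\in[e^{-t_*},1]$, let $G=\sum_{n\ge0}(aT)^n$. The *bridge* from $x$ to $y$ is the probability law on finite paths $x=x_0,\dots,x_n=y$ that gives each path the mass $\prod_{l<n}aT(x_l,x_{l+1})/G(x,y)$. Its length $n$ is random.

**Lemma 6.2.** *Every bridge satisfies $\mathbb E\,e^{cn/\log N}\le C$.*

*Proof.* Iterating (6.2) shows that the bridge from $x'$ to $y'$ satisfies
$$\mathbb E\exp\Big(c_1\sum_{l<n}\big(1+N\rho(x_l)^2\big)\Big)\le\frac{C\,V(x')}{V(y')\,G(x',y')} .\tag{6.3}$$
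Suppose $x'$ and $y'$ are within $r\ge N^{-1/2}$ of the same $\Omega_i$. Since $W$ is constant on $\Omega_i$ and its gradient vanishes there, $|W(x')-W(y')|\le Cr^2$. Also $G\ge a\bar P/2$. By (6.1), the right side of (6.3) is then at most
$$\exp(CNr^2L_r),\qquad\text{where }L_r=1+\frac{\log N}{Nr^2}.$$

Partition $E$ into shells, according to the nearest $\Omega_i$ and the smallest $r=2^kN^{-1/2}$, $k\ge0$, with $\rho\le r$. On a shell $\Sigma$ of radius $r$ we have $1+N\rho^2\ge Nr^2/4$.

Now take any bridge, and let $n_\Sigma$ be its number of visits to $\Sigma$. Condition on the states $x'$ and $y'$ at the first and last visits. The part of the path between these visits is unconstrained, so it is the bridge from $x'$ to $y'$. By (6.3),
$$\mathbb E\exp\big(cNr^2(n_\Sigma-1)\big)\le\exp(CNr^2L_r).$$
Jensen's inequality with the power $1/(Nr^2L_r)\le1$ gives $\mathbb Ee^{cn_\Sigma/L_r}\le C$.

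The sum of $L_r$ over all shells is some $L\le C\log N$, and $n\le\sum_\Sigma n_\Sigma$. By convexity,
$$\mathbb Ee^{cn/L}\le\sum_\Sigma\frac{L_r}{L}\,\mathbb Ee^{cn_\Sigma/L_r}\le C .\qquad∎$$

**Lemma 6.3.** *(a) For $a\in[e^{-t_*},1)$, the matrix $(1-a)(I-a\bar P)^{-1}$ and its counterpart for the method are $C\varepsilon\log N$-close.*

*(b) Both $P$ and $\tilde P$ satisfy the hypothesis of Lemma 4.2(a), with $m$ as in (L) and $L=Ch^{-1}\log N$.*

*Proof.* The ratio $\tilde G(x,y)/G(x,y)$ lies between the bridge expectations of $e^{-C\varepsilon n}$ and $e^{C\varepsilon n}$. By Lemma 6.2 and Jensen's inequality, $G$ and $\tilde G$ are $C\varepsilon\log N$-close.

(a) Run the chain $\bar P$, and stop it with probability $1-a$ before each step. Its successive regenerations form a chain as in Lemma 4.3, with weights
$$K(i,j)=a\delta\,\nu_iG(\mathcal N_j),\qquad e(i)=(1-a)\,\nu_iG(E).$$
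Decomposing at the first and last regenerations gives
$$(1-a)(I-a\bar P)^{-1}(x,y)=(1-a)G(x,y)+\sum_{i,j}a\delta\,G(x,\mathcal N_i)\,H(i,j)\,\frac{\nu_jG(y)}{\nu_jG(E)} .$$
Every factor is $C\varepsilon\log N$-close to its counterpart. For $H$ this follows from Lemma 4.3, since $m$ is fixed.

(b) Take $s=a=1$ and $\Gamma(x,i)=\delta G(x,\mathcal N_i)$. This is the law of the first regeneration, which occurs almost surely by (6.2). The quantity $G(x,E)$ is the mean time to that regeneration. The path leading to it is a mixture of bridges, so $\|G\|\le C\log N$ by Lemma 6.2. Finally,
$$I-\Gamma\nu=G(I-\bar P),\qquad\|u-\bar Pu\|\le t_*h^{-1}\|u-Pu\| .$$
The same argument applies to the method, since $\tilde G\le CG$. ∎

### 6.3 The main theorem

**Theorem 6.4.** *Assume the Running Assumption and Condition (L).*

*(a) For the weak trapezoidal method with $h\ge1/N$,*
$$\sup_{t\in h\mathbb N}\ \max_x\ \max_{|f|\le1}\big|\mathbb E_xf(X(t))-\mathbb E_xf(Z(t))\big|\le CNh^2\log^{3/2}N .$$

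*(b) For all three methods, if $\varepsilon\log N\le c$, the stationary distributions satisfy*
$$\max_y\Big|\log\frac{\tilde\pi(y)}{\pi(y)}\Big|\le C\varepsilon\log N .$$

*Proof.* Part (b) follows from Lemma 6.3(a) on taking $s=1$ and letting $a\uparrow1$.

For (a), note that $\varepsilon\le2Nh^2$. We may assume that $Nh^2\log^{3/2}N\le1$. We check the hypotheses of Lemma 4.1 for the one-step matrices $P$ and $\tilde P$.

*Geometric times.* Let $1<s\le1+h$. Then $D_s=\mathbb EP^\gamma$, where $\mathbb P(\gamma\ge n)=s^{-n}$. Let $n'$ be independent of $\gamma$ and uniform on $\{n:1\le nh\le t_*\}$. Put $a=\mathbb P(\gamma\ge n')\in[e^{-t_*},1)$. Since $\gamma$ is memoryless,
$$D_s=(1-a)(I-a\bar P)^{-1}\,\mathbb E[P^\gamma\mid\gamma<n'] .$$
Lemma 6.3(a) controls the first factor, and Theorem 5.3 the second. Hence
$$\|D_s-\tilde D_s\|\le CNh^2\log N .$$

*Low frequencies.* For $0<|\omega|\le ch/\log N$, Lemmas 6.3(b) and 4.2(a) bound both resolvents at $e^{i\omega}$ by $C/|\omega|$.

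*Other frequencies.* Here the integer $k$ of Lemma 4.2(b) satisfies $kh\le C\log N$. Take $n$ with $nh$ about $C'N\log^2N$, for a large constant $C'$. By (3.1), $\|P^{n+k}-P^n\|\le\frac14$. By Theorem 5.4,
$$\|\tilde P^{n+k}-\tilde P^n\|\le\tfrac14+CNh^2\log N\le\tfrac12 .$$
So both resolvents are bounded by $CNh^{-1}\log^2N$.

Lemma 4.1 now applies with a constant $M$ and $\mu_0=ch/(N\log^2N)$. For $t\ge1$ it gives
$$\mathcal E(t)\le CNh^2\log N+CN^2(\log^2N)\exp\Big(-\frac{ct}{N\log^2N}\Big).$$
If $t\ge C''N\log^3N$ with $C''$ large, the last term is at most $1/N\le Nh^2$. For smaller $t$, Theorem 5.4 gives $\mathcal E(t)\le CNh^2\log^{3/2}N$. ∎

## 7 Examples

In both examples $d=1$, and the jumps $+1$ and $-1$ have intensities $\lambda$ and $\mu$.

**Example 1 (an oscillator).** Let $b=\lambda-\mu$ be positive and nonconstant. The whole circle is a periodic orbit, of period $\tau=\int_0^1dx/b$, and (L) holds with $W=0$.

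**Proposition 7.1.** *If $h\to0$ and $Nh^2\to\infty$, then $\sup_t\mathcal E(t)\to2$ for the weak trapezoidal method.*

*Proof.* Lift to the line, and define the phase $\vartheta$ by $\vartheta'=1/b$. For the exact process, $\vartheta(X(t))-\vartheta(x)-t$ is $O(t/N)$ plus a martingale of variance $O(t/N)$.

One step of the method has variance $O(h/N)$ and mean
$$x+hb+\tfrac12h^2bb'+\tfrac14\theta h^3b^2b''+O(h^4+h/N).$$
Comparison with the Taylor series of $\phi_hx$ shows that the phase advances on average by $h+h^3g(x)+O(h^4+h/N)$, where
$$g=\big(\tfrac\theta4-\tfrac16\big)bb''-\tfrac16(b')^2 .$$
The average of $g$ over the orbit is $\bar g=-(6\tau)^{-1}\int_0^1(b')^2/b\,dx<0$. Write $g=\bar g+bq'$ with $q$ periodic. Then $\vartheta-h^2q$ has mean increment $h+h^3\bar g+O(h^4+h/N)$.

Take a grid time $t\sim\tau/(2|\bar g|h^2)$. Then $t/N\to0$, so by Chebyshev's inequality both phases concentrate. They do so half a period apart. ∎

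**Example 2 (a switch).** Let $V'=\log(\mu/\lambda)$, and suppose that $V$ is periodic with four critical points, all nondegenerate. Let $o$ be a local minimum with $V(o)=0$, and let $x_*>o$ be the next maximum, of height $V_*$. Suppose that the other minimum is negative and the other maximum exceeds $V_*$. Finally, suppose that $\lambda'>0$ on $[o,x_*]$, as in Schlögl's model. Condition (L) holds with $W=V$.

**Proposition 7.2.** *If $h\le N^{-1/2}$ and $Nh/\log^2N\to\infty$, then $\sup_t\mathcal E(t)\to2$ for the Euler and midpoint methods.*

*Proof.* Put $\sigma=0$ for Euler's method and $\sigma=1$ for the midpoint method. Let $v=\mu-\lambda$ and $H(x,p)=\lambda(e^p-1)+\mu(e^{-p}-1)$. Lift to the line, and start at the lattice point nearest $o$.

*Step 1: one step.* If $f$ has three bounded derivatives, then
$$\log\mathbb E_xe^{N(f(Z(h))-f(x))}=Nh\Big[H+\tfrac h2\big(\sigma bH_x+f''H_p^2\big)\Big]+O(h),\tag{7.1}$$
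where $H$ and its derivatives are evaluated at $(x,f'(x))$.

To see this, tilt the two Poisson variables by $e^{Nf'(x)(Z(h)-x)}$. The normalizing constant is $\exp(NhH(x+\sigma hb/2,f'(x)))$. Under the tilted law, $Z(h)-x=hH_p+O(h^2)+\chi$, where $N\chi$ is a centered difference of Poisson variables with means $O(Nh)$. The remaining exponent is
$$\tfrac12Nh^2f''H_p^2+O(Nh^3)+c_N\chi+O\big(N\min(\chi^2,|\chi|)\big),$$
with a deterministic $c_N=O(Nh)$. The last two terms contribute a factor $1+O(Nh^3+h)$, and $Nh^3\le h$.

*Step 2: a test function.* Let $K=\log N$, and define $V_1,V_2$ by $V_1(o)=V_2(o)=0$ and
$$V_1'=-\frac{1+\sigma}2\,vV'',\qquad V_2'=-\frac{Kv}{K^2+Nv^2}.$$
Since $v=\lambda(e^{V'}-1)$, integration by parts gives
$$\Delta:=V_1(x_*)=\frac{1+\sigma}2\int_o^{x_*}\big(e^{V'}-1-V'\big)\lambda'\,dx>0 .$$

Fix $x_-<o$ inside the well, with $V(x_-)>V_*$. On $[x_-,x_*]$ we have
$$|V_2|\le\frac{CK^2}N,\qquad|V_2'|\le\min\Big(N^{-1/2},\frac K{N|v|}\Big),\qquad|V_2''|\le\frac{CK}{Nv^2}.$$
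Use the third bound when $|y-x|\le c|v(x)|$, and the first two otherwise. This gives
$$V_2(y)\le V_2(x)+V_2'(x)(y-x)+\kappa(y-x)^2,\qquad\kappa=\frac{CK^2}{Nv(x)^2}.\tag{7.2}$$

Let $\Psi=e^{N(V+hV_1+V_2)}$ and $I=(x_-,\,x_*-C_1KN^{-1/2})$. Choose $C_1$ so that the points of $I$ with $Nv^2<K^2$ all lie within $CKN^{-1/2}$ of $o$.

If $Nv(x)^2\ge K^2$, then $\kappa$ is bounded. Apply (7.1) to $V+hV_1$ plus the right side of (7.2), extended off $[x_-,x_*]$ with bounded derivatives. At $p=V'$ we have $H=0$, $H_p=v$ and $H_x=-vV''$. The choice of $V_1$ makes the bracket in (7.1) equal to
$$vV_2'+O(h\kappa v^2+1/N)\le-(K/2-C)/N .$$
At the remaining points of $I$, apply (7.1) to $C(y-o)^2+CK^2/N$. Together the two cases give
$$\mathbb E_x[\Psi(Z(h));Z(h)\in I]\le e^{-h}\Psi(x)+e^{CK^2},\qquad x\in I .$$
If $n_I$ is the first step at which $Z$ is outside $I$, it follows that $\mathbb E[\Psi(Z(nh));n<n_I]\le h^{-1}e^{CK^2}$ for all $n$.

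*Step 3: the exit time.* For $x\in I$,
$$\mathbb P_x(Z(h)\notin I)\le\Psi(x)\,e^{-N(V_*+h\Delta)+CK^2}.$$
For an exit to the right, let $r=x_*-x$, so that $\Psi(x)\ge e^{N(V_*+h\Delta-Cr^2)-CK^2}$. This suffices when $r\le2C_1KN^{-1/2}$. Otherwise $r/h\to\infty$, and a step of length $r/2$ has probability at most $e^{-C'Nr}$ for any fixed $C'$. For an exit to the left, either $V(x)>V_*+c$, or the step must have length at least $c$ and so has probability at most $e^{-C'N}$.

Let $t$ be a grid time with $t\sim e^{N(V_*+h\Delta/2)}$. The method leaves $I$ by time $t$ with probability at most $h^{-2}e^{-Nh\Delta/2+CK^2}$, which tends to zero.

For the exact process, the standard hitting time formulas for birth and death chains show that the deeper minimum is reached in mean time at most $N^Ce^{NV_*}$. With probability tending to one, the process then stays out of $I$ for a time $e^{N(V_*+c)}$. So at time $t$ it is outside $I$ with probability tending to one, while the method is still inside. ∎

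For example, take $h=N^{-3/4}$ in Example 2. The weak trapezoidal method then has error $O(N^{-1/2}\log^{3/2}N)$ at every time. The midpoint method is also second order at fixed times for this step-size [1, 2], yet at some later time it puts almost all of its mass in the wrong well.

## References

1. D. F. Anderson, A. Ganguly and T. G. Kurtz, Error analysis of tau-leap simulation methods, *Ann. Appl. Probab.* 21 (2011).
2. D. F. Anderson and M. Koyama, Weak error analysis of numerical methods for stochastic models of population processes, arXiv:1102.2922.
3. D. F. Anderson and J. C. Mattingly, A weak trapezoidal method for a class of stochastic differential equations, *Commun. Math. Sci.* 9 (2011).
4. D. Crisan, P. Dobson and M. Ottobre, Uniform in time estimates for the weak error of the Euler method for SDEs and a pathwise approach to derivative estimates for diffusion semigroups, *Trans. Amer. Math. Soc.* 374 (2021).
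5. M. I. Freidlin and A. D. Wentzell, *Random Perturbations of Dynamical Systems*, 3rd ed., Springer, 2012.
6. D. T. Gillespie, Approximate accelerated stochastic simulation of chemically reacting systems, *J. Chem. Phys.* 115 (2001).
7. L. Hintze and M. Penschuck, No time to interact: simulating population protocols at scale, *Proc. ESA 2026*, LIPIcs 388.
8. Y. Hu, T. Li and B. Min, The weak convergence analysis of tau-leaping methods: revisited, *Commun. Math. Sci.* 9 (2011).
9. Y. Hu, T. Li and B. Min, A weak second order tau-leaping method for chemical kinetic systems, *J. Chem. Phys.* 135 (2011).
10. J. C. Mattingly, A. M. Stuart and M. V. Tretyakov, Convergence of numerical time-averaging and stationary measures via Poisson equations, *SIAM J. Numer. Anal.* 48 (2010).
11. C. McDiarmid, On the method of bounded differences, *Surveys in Combinatorics*, Cambridge Univ. Press, 1989.
12. K. R. Meyer, Energy functions for Morse Smale systems, *Amer. J. Math.* 90 (1968).
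13. A. Yu. Mitrophanov, Sensitivity and convergence of uniformly ergodic Markov chains, *J. Appl. Probab.* 42 (2005).
14. B. Nagy and J. Zemánek, A resolvent condition implying power boundedness, *Studia Math.* 134 (1999).
15. E. Nummelin, A splitting technique for Harris recurrent Markov chains, *Z. Wahrsch. Verw. Gebiete* 43 (1978).
16. C. A. O'Cinneide, Entrywise perturbation theory and error analysis for Markov chains, *Numer. Math.* 65 (1993).
17. M. M. Peixoto, Structural stability on two-dimensional manifolds, *Topology* 1 (1962).
18. J. Petrack and D. Doty, Exactly simulating stochastic chemical reaction networks in sub-constant time per reaction, arXiv:2508.04079.
19. M. Scott, S. McCallum and J. Foster, A binomial-adjusted θ-trapezoidal tau-leaping method for chemical kinetic systems, arXiv:2611.16975.
20. E. Solan and N. Vieille, Perturbed Markov chains, *J. Appl. Probab.* 40 (2003).
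21. E. Thiede, B. Van Koten and J. Weare, Sharp entrywise perturbation bounds for Markov chains, *SIAM J. Matrix Anal. Appl.* 36 (2015).
22. N. Dmitriev and E. Dynkin, On characteristic roots of stochastic matrices, *Izv. Akad. Nauk SSSR Ser. Mat.* 10 (1946).
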